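\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{table}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Fusion systems on $2$-groups of $2$-rank $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the saturated fusion systems on all $2$-groups of $2$-rank at most $2$, finishing a project begun by Craven and Glesser. We also determine how many such systems each group supports: the possible numbers are $1$, $2$, $3$, $4$, $5$, $6$, $8$ and $9$. More generally, we list without repetition the saturated fusion systems on an arbitrary finite $2$-group whose hyperfocal subgroup has $2$-rank at most $2$.
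\end{abstract}
\maketitle

\section{Introduction}

A search for exotic fusion systems can be confined to the reduced ones. Other questions, such as whether every block with a given defect group is nilpotent, call for a list of \emph{all} saturated fusion systems on a $p$-group. For groups of $p$-rank $2$ and odd $p$, such a list is due to D\'iaz, Ruiz and Viruel \cite{DRV}, with additions by Parker and Semeraro \cite{PS}. Here we settle the remaining prime.

Craven and Glesser \cite[Theorem 1.1]{CG} counted the saturated fusion systems on each metacyclic $2$-group. Sambale treated these groups independently \cite{S1}, and later the bicyclic $2$-groups \cite{S2}. For arbitrary groups of $2$-rank $2$, Craven and Glesser found the center-free systems and the candidates for essential subgroups, and left the full classification open. It follows from later work of Oliver \cite{O} and of Broto, M\o ller, Oliver and Ruiz \cite{BMOR} that none of these systems is exotic, but that does not say which of them live on a given group.

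Write $X=Q_8*D_8$, $J_n=Q_{2^n}\wr C_2$ and $q_n=3^{2^{n-3}}$, and let $\Suz$ be a Sylow $2$-subgroup of $\PSU_3(4)$. Table \ref{tab:L} lists certain groups $L$ with their Sylow $2$-subgroups $T$. All actions in it are faithful, and in type 3 the group $C_3$ normalizes both factors and centralizes neither. A fusion system has \emph{type} $k$ if it is isomorphic to some $\F_T(L)$ from row $k$.

\begin{table}[ht]
\begin{tabular}{|c|l|l|}
\hline Type & $L$ & $T$\\ \hline
1 & $\SL_2(q_n)$ & $Q_{2^n}$, $n\geq 3$\\
2 & $\SL_2(q_n)\times\SL_2(q_m)$ & $Q_{2^n}\times Q_{2^m}$, $3\leq n\leq m$\\
3 & $T\rtimes C_3$ & $Q_8\times Q_8$\\
4 & $\Sp_4(q_n)$ & $J_n$, $n\geq 3$\\
5 & $N_{\Sp_4(3)}(X)=X.A_5$ & $J_3$\\
6 & $T\rtimes C_5$ & $X$ or $\Suz$\\ \hline
7 & $T\rtimes C_3$, or $\Suz\rtimes C_{15}$ & $C_{2^n}\times C_{2^n}$, $n\geq1$, or $\Suz$\\
8 & $\PSL_2(q_{n+1})$ & $D_{2^n}$, $n\geq 3$\\
9 & $\PSU_3(5^{2^{n-4}})$ & $SD_{2^n}$, $n\geq 4$\\
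10 & $\PSL_3(5^{2^{n-2}})$ & $C_{2^n}\wr C_2$, $n\geq 2$\\ \hline
\end{tabular}
\medskip
\caption{The possibilities for $O^2(\F)$}\label{tab:L}
\end{table}

\begin{thm}\label{t:rank2}
Let $P$ be a $2$-group of $2$-rank at most $2$ that is not dihedral, semidihedral, wreathed, $C_{2^n}\times C_{2^n}$ or $\Suz$. Then $\F\mapsto O^2(\F)$ is a bijection from the nontrivial saturated fusion systems on $P$ to the $P$-invariant fusion systems of types 1--6 on normal subgroups of $P$. Each $\F$ is the fusion system of a group $G=LP$ with $O^2(G)=L$ as in Table \ref{tab:L}.
\end{thm}

The five excluded families are those dealt with in \cite[Theorem 5.3]{CG}. A quaternion group carries just one system of type 1, so each normal quaternion subgroup of $P$ contributes exactly one fusion system.

Let $\nu(P)$ be the number of isomorphism classes of saturated fusion systems on $P$. An element normalizing a $2$-group $T$ is \emph{even} on $T$ if it centralizes $T/\Phi(T)$, and \emph{odd} otherwise. A group is even on $T$ if all of its elements are, and odd otherwise. A normal quaternion subgroup of $P$ is \emph{largest} if it has maximal order among the normal quaternion subgroups with the same center. Put $H_{n,m}=Q_{2^n}*D_{2^m}$. The other unfamiliar groups in Table \ref{tab:nu} are extensions of $X$, $\Suz$, $H_{n,m}$ and $J_n$ of degree $2$ or $4$; they are defined in Sections \ref{s:odd} and \ref{s:count}.

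\begin{table}[ht]
\begin{tabular}{|l|c|}
\hline $C_{2^n}\times C_{2^n}$, $X.4$, $\Suz.2$, $\Suz.4$ & 2\\
dihedral & 3\\
semidihedral, wreathed, $\Suz$ & 4\\ \hline
\end{tabular}
\quad
\begin{tabular}{|l|c|c|}
\hline & $n=3$ & $n>3$\\ \hline
$J_n$ & 6 & 4\\
$J_n^+$ & 5 & 3\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline & $n=m=3$ & $n=m>3$ & $3=n<m$ & $3<n<m$\\ \hline
$Q_{2^n}\times Q_{2^m}$ & 4 & 6 & 6 & 9\\
$H_{n,m}$ & 3 & 3 & 5 & 5\\
$H^0_{n,m}$ & 3 & 2 & 4 & 3\\
$H^1_{n,m}$ & -- & 2 & -- & 3\\ \hline
\end{tabular}
\medskip
\caption{Values of $\nu(P)$}\label{tab:nu}
\end{table}

\begin{thm}\label{t:count}
As $P$ runs over the $2$-groups of $2$-rank at most $2$, the values taken by $\nu(P)$ are $1,2,3,4,5,6,8$ and $9$. We have $\nu(P)=9$ if and only if $P\cong Q_{2^n}\times Q_{2^m}$ with $3<n<m$. The exact value is given by the first of the following that applies.
\begin{enumerate}
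\item If $P$ occurs in Table \ref{tab:nu}, then $\nu(P)$ is as shown there.
\item Suppose that $P$ has largest normal quaternion subgroups $T_1$ and $T_2$ with distinct centers.
\begin{enumerate}
\item Let $P$ be even on one of them, say $T_2$. If $|T_2|=8$ then $\nu(P)=4$. If $|T_2|>8$, then $\nu(P)=6$ when $P=T_2C_P(T_2)$, and $\nu(P)=8$ otherwise.
\item Let $P$ be odd on both. Then $\nu(P)=3$ if an automorphism of $P$ interchanges $Z(T_1)$ and $Z(T_2)$, and $\nu(P)=4$ if not, except that these values become $4$ and $5$ when $|P|=2^7$.
\end{enumerate}
\item If $P$ has a normal subgroup $T_1\times T_2$ with $\{T_1,T_2\}$ a conjugacy class of quaternion subgroups, then $\nu(P)=2$.
\item Suppose that $P$ has a largest normal quaternion subgroup $T$. If $|T|=8$ or $P$ is odd on $T$, then $\nu(P)=2$. Otherwise let $U_1,U_2\cong Q_8$ be nonconjugate subgroups of $T$. Then $\nu(P)=3$ if some isomorphism $C_P(U_1)\to C_P(U_2)$ fixes $Z(T)$, and $\nu(P)=4$ if not.
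\item In all other cases $\nu(P)=1$.
\end{enumerate}
\end{thm}

In particular, (5) describes the groups of $2$-rank at most $2$ that are defect groups of nilpotent blocks only. The conditions in (2)--(5) are to be tested inside $P$; we do not list the groups satisfying them by presentations.

The classification needs a bound on the rank of the hyperfocal subgroup only. In general the system $\F$ then depends on one further piece of data, a \emph{marking} of $O^2(\F)$ (Definition \ref{d:marking}). This is essentially a choice of complement to $V$ in $N_P(V)$ for at most two subgroups $V$, and it is vacuous in types 1--6.

\begin{thm}\label{t:general}
Let $P$ be any finite $2$-group. There is an $\Aut(P)$-equivariant bijection between
\begin{enumerate}
\item the nontrivial saturated fusion systems $\F$ on $P$ whose hyperfocal subgroup has $2$-rank at most $2$, and
\item the $P$-invariant fusion systems $\E$ of types 1--10 on normal subgroups of $P$, equipped with a marking.
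\end{enumerate}
Here $\E=O^2(\F)$, and $\F$ is the fusion system of a group $G=LP$ with $O^2(G)=L$ as in Table \ref{tab:L}.
\end{thm}

All of the nontrivial systems found in \cite{S2} are of this kind. Extensions of $p$-power index were studied in general in \cite{BCGLO}, and blocks with hyperfocal subgroup $C_{2^n}\times C_{2^n}$ in \cite{HZ}. The idea of realizing extensions by lifting automorphisms to a group over a well-chosen field is that of tameness, due to Andersen, Oliver and Ventura \cite{AOV}. Our proofs use no computer calculations. They do depend on the classification theorems quoted in Theorem \ref{t:quoted}.

\bigskip

Section \ref{s:prelim} collects the background, and Section \ref{s:odd} concerns automorphisms of odd order. We show that Table \ref{tab:L} is complete in Section \ref{s:perfect}, and prove Theorems \ref{t:general} and \ref{t:rank2} in Section \ref{s:ext}. Section \ref{s:count} contains the proof of Theorem \ref{t:count}.

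For fusion systems we follow \cite{AKO}, except that maps act on the right. All groups are finite, `rank' means $2$-rank, and `quaternion' includes generalized quaternion. Quaternion and dihedral groups have order at least $8$. The wreathed groups are the $C_{2^n}\wr C_2$ with $n\geq2$, and the trivial system on $P$ is $\F_P(P)$.

\section{Preliminaries}\label{s:prelim}

Let $\F$ be a saturated fusion system on a $2$-group $P$. Its hyperfocal subgroup $T$ is generated by the $[R,\phi]$ with $R\leq P$ and $\phi\in\Aut_\F(R)$ of odd order. We recall some facts from \cite[Section I.7]{AKO}. The subgroup $T$ is strongly closed, and $\E=O^2(\F)$ is a saturated system on $T$ that contains every odd-order $\F$-automorphism of a subgroup of $T$. It satisfies $O^2(\E)=\E$, and it is $P$-invariant, meaning that $\Aut_P(T)\leq\Aut(\E)$. The $\F$-conjugates of a subgroup of $T$ are the $P$-conjugates of its $\E$-conjugates. If $\F=\F_P(G)$, then $\E=\F_T(O^2(G))$.

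\begin{thm}\label{t:quoted}
\begin{enumerate}
\item Every saturated fusion system on a $2$-group of rank at most $2$ is the fusion system of a finite group.
\item Let $\F$ be saturated on $P\neq1$ of rank at most $2$, with $Z(\F)=1$. Then $P$ lies in one of the five families excluded in Theorem \ref{t:rank2}. If also $O^2(\F)=\F$, then $\F$ has one of the types 7--10.
\item A quasisimple group of rank at most $2$ whose center is a nontrivial $2$-group is $2.A_7$, $\SL_2(q)$ or $\Sp_4(q)$, with $q$ odd. Its fusion system has type 1, 1 or 4, respectively.
\end{enumerate}
\end{thm}

\begin{proof}
A $2$-group of rank at most $2$ has sectional rank at most $4$ \cite{Mac}. Reduced systems on $2$-groups of sectional rank at most $4$ are realizable \cite{O}, and a system with realizable reduction is realizable \cite[Corollary D]{BMOR}. This gives (1). Part (2) is read off from \cite[Theorems 1.2 and 5.3]{CG}. The list in (3) comes from the Brauer--Suzuki theorem and \cite{GW} in rank $1$, and from \cite{GH} in rank $2$. The fusion systems of these groups depend only on their Sylow $2$-subgroups, by \cite[Theorem 5.3]{CG} and \cite[Theorem A]{BMO}.
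\end{proof}

A special $2$-group $Y$ is determined by its squaring map $Y/Z(Y)\to Z(Y)$. For $\Suz$ this is the map $\FF_{16}\to\FF_4$, $v\mapsto v^5$. Thus every central element of $\Suz$ is a square, and $\Suz$ has no subgroup $Q_8$. Diagonal and field automorphisms of $\PSU_3(4)$ give an action of $\Gamma\mathrm{L}_1(16)=C_{15}\rtimes C_4$ on $\Suz$.

For $X$ the squaring map is a quadratic form of minus type. Its five singular vectors are permuted naturally by $\Out(X)\cong O_4^-(2)\cong S_5$. Any two of them generate a subgroup $D_8$, and the centralizers of these ten subgroups are the subgroups $Q_8$ of $X$. We have $\Omega_1(J_3)\cong X$, and its normalizer in $\Sp_4(3)$ is the maximal subgroup $X.A_5$ (see \cite{BHR}).

\begin{lem}\label{l:rank}
Let $P$ be a $2$-group.
\begin{enumerate}
\item If $W$ is a normal four-subgroup of $P$, then $P$ has rank $2$ if and only if $W$ contains all involutions of $C_P(W)$.
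\item If $P$ has rank $2$ and $Y\leq P$ is isomorphic to $Q_8\times Q_8$, $X$ or $\Suz$, then $C_P(Y)=Z(Y)$.
\item If $P$ has rank at most $2$, $Q_8\cong U\leq P$ and $K=C_P(U)$, then either $K/Z(U)$ has at most one involution or $K$ is dihedral.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The condition is clearly necessary. If it holds and $B\cong C_2^3$ is a subgroup, then $|C_B(W)|\geq4$. So $W\leq B\leq C_P(W)$, a contradiction.

(2) Otherwise there is $c\in C_P(Y)\setminus Y$ with $c^2\in Z(Y)$. In each case $Y$ contains a four-subgroup $W$ and an element $y\in C_Y(W)$ with $y^2=c^2$. Then $\gen{W,cy^{-1}}$ has rank $3$.

(3) Let $Z(U)=\gen z$. If $B/\gen z$ is a four-subgroup of $K/\gen z$ then $B\cong D_8$, because $UB$ has rank $3$ when $B$ is $C_2^3$, $C_4\times C_2$ or $Q_8$. Suppose that such a $B$ exists, and let $V$ be a four-subgroup of $B$. If $C_K(V)>V$, choose a $B$-invariant subgroup $M$ of order $8$ between them. Then $M$ is abelian and $M/\gen z$ is cyclic, so $V=\gen z\Phi(M)$. Hence $B$ centralizes $V$, which is false. Thus $C_K(V)=V$, and $K$ is dihedral or semidihedral \cite[Corollary 2.3]{CG}. The latter would allow $B\cong Q_8$.
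\end{proof}

\begin{lem}\label{l:twist}
Let $W=\gen{w,w^x}$ be a normal four-subgroup of a $2$-group $P$, where $x\in P$. Let $\psi:C_P(W)\to\FF_2$ be a homomorphism vanishing on $W$. Then $g\mapsto g\,w^{\psi(g)}(w^x)^{\psi(g^x)}$ extends from $C_P(W)$ to an automorphism of $P$.
\end{lem}

\begin{proof}
The homomorphism $g\mapsto w^{\psi(g)}(w^x)^{\psi(g^x)}$ is $P$-equivariant. As $W$ is a free module for $P/C_P(W)$, we have $H^2(P/C_P(W),W)=0$. By inflation-restriction the homomorphism extends to a cocycle $\gamma:P\to W$. The endomorphism $g\mapsto g\gamma(g)$ is the identity on $W$ and on $P/W$, so it is bijective.
\end{proof}

\section{Odd-order automorphisms fixing an involution}\label{s:odd}

For $A$ of prime order, the next result is contained in \cite[Section 6]{CG}, where the proof uses Magma. A lemma of Thompson gives a short proof by hand.

\begin{prop}\label{p:coprime}
Let $R$ be a $2$-group of rank at most $2$. Let $1\neq A\leq\Aut(R)$ have odd order and fix an involution $z\in Z(R)$. Put $Y=[R,A]$. Then $Y\rtimes A$ is $\SL_2(3)$, $\SL_2(3)\times\SL_2(3)$, or a group from row 3 or 6 of Table \ref{tab:L}.
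\end{prop}

\begin{proof}
If $B\leq R$ is abelian and $A$-invariant, then $A$ centralizes $\Omega_1(B\gen z)$, which has order at most $4$. Hence $A$ centralizes $B$. By \cite[(24.7)]{Asch}, it follows that $Y$ is special, with center $Z=C_Y(A)$. So $A$ acts faithfully on $\bar Y=Y/Z$ and fixes no nonzero vector. If $|Z|=2$ then $Y$ is $D_8$, $Q_8$ or $X$, and the pair $(Y,A)$ must be $(Q_8,C_3)$ or $(X,C_5)$.

Let $|Z|=4$, so that $Z$ contains every involution of $Y$. Composing the squaring map with the three nonzero functionals on $Z$ gives $A$-invariant quadratic forms $f_1,f_2,f_3$ on $\bar Y$. Every nonzero vector is a zero of exactly one of them. The Chevalley--Warning theorem gives $\dim\bar Y\leq4$, and $|Y'|=4$ gives $\dim\bar Y\geq3$. In dimension $3$ some $f_k$ has a polar form with $1$-dimensional radical, which $A$ would fix. Thus $\dim\bar Y=4$.

No $f_k$ vanishes on a hyperplane, since the other two would be anisotropic there. So each $f_k$ is equivalent to $x_1^2+x_1x_2+x_2^2$, the form of minus type, $x_1x_2+x_3^2$, or the form of plus type. These have $3$, $5$, $7$ and $9$ nonzero zeros. The third has a unique nonzero singular vector in its radical, so cannot occur. The numbers of zeros add up to $15$, so they are $3,3,9$ or $5,5,5$.

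In the first case the radicals of $f_1$ and $f_2$ are complementary $A$-invariant planes. Their preimages $Y_1,Y_2\cong Q_8\times C_2$ commute. Therefore $Y=[Y_1,A]\times[Y_2,A]\cong Q_8\times Q_8$, with $A\leq C_3\times C_3$ nontrivial on both factors.

In the second case $A\leq O_4^-(2)$, so $A=C_5$. Identify $\bar Y$ with $\FF_{16}$ so that $A$ acts by multiplication. Squaring takes distinct constant values on the three nonzero orbits. It can therefore be identified with $v\mapsto v^5$, and $Y\cong\Suz$.
\end{proof}

Now let $Y$ be $X$ or $\Suz$, with center $Z$, and let $A\cong C_5$ be a Sylow $5$-subgroup of $\Aut(Y)$. Since $A$ is fixed-point-free on $\bar Y=Y/Z$ and trivial on $Z$, the group $N=N_{\Aut(Y)}(A)$ acts faithfully on $\bar Y$. Hence $N$ is $C_5\rtimes C_4$ or $C_{15}\rtimes C_4$, respectively. For $k=2,4$ we write $Y.k$ for a group $Y\gen t$ in which $t$ induces an element of $N$ of order $k$, and $t^k$ is an involution of $Z$.

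\begin{prop}\label{p:five}
Let $Y$ be a proper normal subgroup of a $2$-group $P$, and suppose that $P$ normalizes $\Inn(Y)A$. Then $P$ has rank $2$ if and only if it has the form $Y.2$ or $Y.4$. In that case the triple $(P,Y,\Inn(Y)A)$ is determined up to isomorphism by $Y$ and $|P:Y|$. Moreover, $P$ has no subgroup $Q_8\times Q_8$, and its normal quaternion subgroups lie in $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{l:rank}(2) we may assume that $C_P(Y)=Z$. The Frattini argument gives $P=Y\gen t$, with $t$ inducing an element of $N$ of order $k=|P:Y|$, and $t^k\in Z$. The element $u=t^{k/2}$ centralizes $Z$, and $C_{\bar Y}(u)=[\bar Y,u]$ is a plane. When $Y=X$ this plane contains a singular vector, since $u$ fixes one of the five.

Suppose that $u^2=1$. If $Y=\Suz$ then $Z\gen u$ has rank $3$. If $Y=X$ then some $[y,u]$ is a noncentral involution. It is inverted by $u$, and again the rank is at least $3$.

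Suppose that $u^2\neq1$. An element of $Yu$ with square in $Z$ is conjugate into $Zu$, because $C_{\bar Y}(u)=[\bar Y,u]$. Its square is therefore $u^2$. So all involutions lie in $Y$, and $P$ has rank $2$. The subgroups of $N$ of order $k$ are conjugate. There is only one choice for $t^k\in C_Z(t)$ unless $Y=\Suz$ and $k=2$, and then $C_N(t)$ permutes the three choices transitively. This proves uniqueness.

A subgroup $Q_8\times Q_8$ would meet $Y$ in a subgroup of order at least $32$ that contains $Q_8$ and has only three involutions. Neither $X$ nor $\Suz$ has such a subgroup. Finally, let $R\not\leq Y$ be normal and quaternion. Then $R\cap Y$ covers $[\bar Y,u]$. If $Y=\Suz$ this gives $Q_8\leq Y$, and if $Y=X$ it puts a noncentral involution in $R$. Both are impossible.
\end{proof}

\section{Fusion systems with $O^2(\E)=\E$}\label{s:perfect}

\begin{thm}\label{t:perfect}
Let $\E=O^2(\E)$ be a saturated fusion system on a $2$-group $T\neq1$ of rank at most $2$. Then $\E$ has one of the types 1--6 if $Z(\E)\neq1$, and one of the types 7--10 otherwise.
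\end{thm}

\begin{proof}
We use induction on $|T|$. By Theorem \ref{t:quoted} we may assume that $Z(\E)\neq1$ and $\E=\F_T(G)$, where $G=O^2(G)$ and $O_{2'}(G)=1$. Glauberman's $Z^*$-theorem \cite{Gl} shows that $G$ has a central involution.

Suppose first that $G$ has no components, so that $Q=O_2(G)$ contains its centralizer. Proposition \ref{p:coprime} applies to each nontrivial subgroup of odd order, acting on $Q$.

If $5\nmid|G|$, then $G$ is a $\{2,3\}$-group with an abelian Sylow $3$-subgroup $A$. In the solvable group $G/Q$ the subgroup $O_3(G/Q)$ contains its centralizer, so it equals $QA/Q$. Since $G=O^2(G)$ we get $G=[Q,A]A$, and $\E$ has type 1, 2 or 3.

If $A\leq G$ has order $5$, then $Y=[Q,A]$ is $X$ or $\Suz$. As $C_{\Aut(Y)}(A)$ has odd order, $C_Q(A)\leq C_Q(Y)\leq Y$, and so $Q=Y$. The group $G=O^2(G)$ centralizes $Z(Q)$. Hence $G/Q$ embeds in $O_4^-(2)\cong S_5$, and it is $C_5$ or $A_5$. The first possibility gives type 6. In the second, an element of order $3$ shows that $Q$ contains $Q_8$, so $Q=X$. There are two extensions of $X$ by $A_5$ with this outer action, differing by the nonzero class of $H^2(A_5,\FF_2)$. That class is the class of $\SL_2(5)$, so it restricts nontrivially to a subgroup of order $2$. Thus in one of the extensions the preimage of this subgroup is $X\gen u$ with $u^2=1$, in the notation of the proof of Proposition \ref{p:five}. This has rank at least $3$. So $G$ is unique, and $\E$ has type 5.

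Now suppose that $G$ has a component $L$. Nonabelian simple groups have rank at least $2$, and $G$ has a central involution, so $Z(L)\neq1$. Hence $L$ is as in Theorem \ref{t:quoted}(3). Each component contains $Q_8$, and $Q_8*Q_8$ has rank $3$. By Lemma \ref{l:rank}(2) there are at most two components, and therefore $L\unlhd G$.

Put $S=T\cap L$, $S_0=C_T(L)$ and $D=C_G(S)$. Since $\Out(L)$ is abelian, the image of $G$ in it has odd order. This image is represented by field automorphisms, and these centralize a Sylow $2$-subgroup because their fixed subgroup has odd index. Thus $G=LD$ and $T=SS_0$. Also $S_0=C_T(S)$ is a Sylow $2$-subgroup of $D$.

Let $s\in S$, $s_0\in S_0$, $l\in L$ and $d\in D$. Then $(ss_0)^{ld}$ lies in $T$ if and only if $s^l\in S$ and $s_0^d\in S_0$, and in that case it equals $s^ls_0^d$. So $\E$ is also the fusion system of the central product $L*D$ along $Z(L)$, and hence of its subgroup $LO^2(D)$.

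Let $S_1=S_0\cap O^2(D)$. If $S_1=1$ then $\E$ has type 1 or 4. Otherwise the fusion system of $O^2(D)$ has nontrivial center, since $S_1$ either contains $Z(L)$ or has rank $1$. By induction it has one of the types 1--6. The nonabelian groups $S$ and $S_1$ commute, so both are quaternion by Lemma \ref{l:rank}(2). They meet trivially because $Q_8*Q_8$ has rank $3$. Thus $\E$ has type 2.
\end{proof}

\section{Extensions}\label{s:ext}

In this section $P$ is an arbitrary $2$-group, $T\unlhd P$, and $\E=\F_T(L)$ is a $P$-invariant system from Table \ref{tab:L}. An \emph{extension} of $\E$ is a saturated system $\F$ on $P$ with $O^2(\F)=\E$.

\subsection{Markings and uniqueness}

Define a set $\V$ of subgroups of $T$ as follows. It is empty in types 1--6 and is $\{T\}$ in type 7. It consists of the four-subgroups of $T$ in types 8 and 9, and of the base group in type 10. There are two $T$-classes in $\V$ in type 8, not fused in $\E$, and at most one class otherwise. Each $V\in\V$ contains $C_T(V)$, and is fully normalized in any extension of $\E$.

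\begin{defn}\label{d:marking}
A \emph{marking} of $\E$ assigns to each $V\in\V$, in a $P$-equivariant way, a $V$-conjugacy class of pairs $(A,C)$. Here $A\leq\Aut_\E(V)$ has order $3$, and $C$ is a complement to $V$ in $N_P(V)$ that normalizes $A$.
\end{defn}

Unless $V\cong\Suz$, the subgroup $A$ is unique and only $C$ has to be chosen.

\begin{lem}\label{l:radical}
Let $\F$ be saturated on $P$, with hyperfocal subgroup contained in $T$. Let $R$ be $\F$-centric and $\F$-radical, and let $V\leq R$ be $\Aut_\F(R)$-invariant with $C_{R\cap T}(V)\leq V$. Then $C_P(V)\leq R$.
\end{lem}

\begin{proof}
If $\phi\in\Aut_\F(R)$ has odd order and centralizes $V$, then $[R,\phi]\leq C_{R\cap T}(V)\leq V$, so $\phi=1$. The kernel of $\Aut_\F(R)\to\Aut(V)$ is therefore a normal $2$-subgroup, and lies in $\Inn(R)$. As $R$ is centric, it is self-normalizing in $RC_P(V)$.
\end{proof}

Let $\F$ be an extension of $\E$, and let $V\in\V$. Applied to $N_\F(V)$, the lemma shows that $Q=VC_P(V)$ is an invariant subgroup of every centric radical subgroup. So $Q$ is normal in $N_\F(V)$, which is therefore constrained. It has a model $G_V$, unique up to an isomorphism that is the identity on $N_P(V)$ \cite[Theorem III.5.10]{AKO}.

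Elements of odd order in $G_V$ centralize $Q/V$, since $Q\cap T=V$. It follows that $G_V/Q\cong\Out_\F(V)$ and $O^2(G_V)=V\tilde A$, where $\tilde A$ is cyclic of order $3$ or $15$. Its subgroup $A$ of order $3$ is fixed-point-free on $V$. The Frattini argument gives
\begin{equation}\label{e:model}
G_V=V\rtimes(\tilde A\rtimes C),\qquad C=N_P(V)\cap N_{G_V}(A).
\end{equation}
The classes of these pairs $(A,C)$ form \emph{the marking of $\F$}. Conversely, $\tilde A$ is the centralizer of $A$ in $\Aut_\E(V)$, so $(A,C)$ determines $G_V$ and hence $N_\F(V)$.

\begin{prop}\label{p:unique}
Two extensions $\F$ and $\F'$ of $\E$ with the same marking are equal.
\end{prop}

\begin{proof}
By Alperin's fusion theorem, $\F$ is generated by $\Inn(P)$ and the odd-order automorphisms of fully normalized, centric, radical subgroups $R$, one from each class. Put $V=R\cap T$. Since $N_P(R)\leq N_P(V)$, we can choose $R$ so that $V$ is fully normalized too. Then $V$ is fully $\F'$-normalized, as it has the same conjugates in both systems. By Lemma \ref{l:radical}, $C_P(V)\leq R$. Let $\phi\in\Aut_\F(R)$ have odd order. By symmetry it is enough to show that $\phi$ lies in $\F'$.

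Suppose that $\phi$ centralizes $Z(V)$. The map $\phi|_V$ lies in $\E$ and normalizes $\Aut_R(V)$, so it extends to a map $\phi':R\to P$ in $\F'$. The image lies in $RC_P(V)=R$. Passing to a suitable power, we may assume that $\phi'$ has odd order. Both $\phi$ and $\phi'$ centralize $R/V$. So $\eta=\phi^{-1}\phi'$ has the form $g\mapsto g\gamma(g)$ for a cocycle $\gamma:R/V\to Z(V)$. Then $\eta$ is a $2$-element commuting with $\phi$. As $\phi\eta$ has odd order, $\eta=1$.

Suppose that $\phi$ does not centralize $Z(V)$. Then $Z(V)$ is homocyclic of rank $2$, it contains $Z(T)$, and $\phi$ fixes none of its involutions. So $Z(\E)=1$. In types 8--10 the structure of $Z(V)$ forces $V\in\V$. In type 7 the central series $1\leq\Omega_1(T)\leq T$ consists of strongly closed subgroups, so $T$ is normal in $\F$ \cite[Proposition 4.3]{CG}, and $V=T$. In all cases $\phi$ lies in $N_\F(V)=N_{\F'}(V)$.
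\end{proof}

\subsection{Existence}

Call an action of $P$ on $L$ \emph{compatible} if it extends both the conjugation action of $T$ on $L$ and that of $P$ on $T$. Given one, we may identify the two copies of $T$ in $L\rtimes P$; this is the partial semidirect product of \cite[Section 2.5]{Gor}. The result is a group $G=LP$ with $L\cap P=T$ and $O^2(G)=L$. Thus $\F_P(G)$ is an extension of $\E$.

In types 2--5, either $T$ or its base group is a product $T_1\times T_2$ of quaternion groups. We call $\{T_1,T_2\}$ the \emph{pair} of $\E$.

\begin{prop}\label{p:lift}
In types 1--6, some subgroup of $N_{\Aut(L)}(T)$ containing $\Aut_T(L)$ restricts isomorphically onto $\Aut(\E)$. In particular, a compatible action exists. In type 1, $\Aut(\E)=\Aut(T)$. In types 2--5, $\Aut(\E)$ stabilizes the pair of $\E$, and except in type 3 it is the whole stabilizer in $\Aut(T)$.
\end{prop}

\begin{proof}
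In types 3 and 6, write $L=T\rtimes A$. Then $\Aut(\E)=\Inn(T)N_{\Aut(T)}(A)$, which is induced by $\Aut(L)$. The automorphisms of $L$ trivial on $T$ correspond to homomorphisms $A\to Z(T)$, so are trivial.

In type 1, the traces of the elements of $T$ generate $\FF_{q_n}$, since $\SL_2$ over a proper subfield has no element of order $2^{n-1}$. Also $T$ is absolutely irreducible. Hence a semilinear map centralizing $T$ is a scalar, and the normalizer of $T$ in $\mathrm{P\Gamma L}_2(q_n)$ embeds in $\Aut(T)$. For $n=3$ both groups have order $24$. For $n\geq4$ the normalizer contains a Sylow $2$-subgroup, of order $2^{2n-3}=|\Aut(T)|$. So the embedding is onto.

In types 2 and 3, we claim that $T_1$ and $T_2$ are the only strongly closed quaternion subgroups. Let $R$ be one, and let $Z(T_k)=\gen{z_k}$. We may assume that $R\cap T_2=1$, so $R\leq C_T(T_2)=T_1\gen{z_2}$. The elements $y$ of order $4$ in $T_1$ are all $\E$-conjugate. If $R$ contained one element $yz_2$, it would contain them all, and then $z_2$. Thus $R=T_1$, as claimed. Type 2 now follows from type 1.

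In types 4 and 5, let $W$ be the center of the base group, which is characteristic in $T$. The system $C_\E(W)$ has type 2 or 3, respectively, so $\Aut(\E)$ stabilizes the pair. The involutions outside the base group are all conjugate in $T$. Hence the stabilizer of the pair is generated by $\Inn(T)$ and the diagonal automorphisms $(\alpha,\alpha)$, for $\alpha\in\Aut(Q_{2^n})$. By type 1, all of these are induced by semilinear similitudes of the natural module for $\Sp_4(q_n)$. As before, a semilinear map centralizing $T$ is a scalar. This deals with type 4. When $n=3$ the same automorphisms normalize $\Omega_1(T)$ and hence its normalizer, which deals with type 5.
\end{proof}

\begin{prop}\label{p:exist}
In types 7--10, every marking is the marking of an extension arising from a compatible action.
\end{prop}

\begin{proof}
In type 7 take the group \eqref{e:model}. Assume that the type is 8, 9 or 10. For $V\in\V$, the complements $\gen t$ to $V$ in $N_T(V)$ are all $V$-conjugate, and $C_V(t)=Z(T)$.

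Given a marking, choose one $V$ in each $P$-class of $\V$, with a marked complement $C$. Let $\Omega$ be the disjoint union of the coset spaces $C\backslash P$. It maps to $\V$ by $Cg\mapsto V^g$, and its point stabilizers are the marked complements. By the previous paragraph, $\Omega$ is independent of $P$ and of the marking, up to isomorphism of $T$-sets over $\V$.

Let $\Gamma$ be the group of pairs $(\alpha,\pi)$, where $\alpha\in\Aut(\E)$ and $\pi$ is an $\alpha$-equivariant permutation of $\Omega$ covering the action of $\alpha$ on $\V$. The marking yields a homomorphism $P\to\Gamma$, whose restriction to $T$ is the natural one. The kernel of $\Gamma\to\Aut(\E)$ has one factor $Z(T)$ for each $T$-class in $\V$.

We have $|\Aut(D_{2^n})|=2^{2n-3}$ and $|\Aut(SD_{2^n})|=2^{2n-4}$. In type 10, an element of $\Aut(\E)$ normalizes $\Aut_\E(V)\cong S_3$, so it acts on $V$ as a scalar or as a scalar times $t$. There are $2^n$ automorphisms of $T$ trivial on $V$, so $|\Aut(\E)|\leq2^{2n}$. Hence in the three types
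\[ |\Gamma|\leq 2^{2n-1},\qquad |\Gamma|\leq2^{2n-3},\qquad |\Gamma|\leq2^{3n}. \]
In each case the bound is the order of a Sylow $2$-subgroup $\hat P\geq T$ of $\Aut(L)$. The marking of $\F_{\hat P}(L\hat P)$ gives a homomorphism $\hat P\to\Gamma$, which we claim is injective. Note that for any group of the form $LP$, the marked complements are the stabilizers in $N_P(V)$ of the subgroups of order $3$ in $N_L(V)/O_{2'}(C_L(V))$.

In type 8, let $\hat T$ and $\hat V$ denote preimages in $\SL_2(q_{n+1})$. By Proposition \ref{p:lift}, $\hat P=\Aut(\hat T)$. A nontrivial element of $C_{\hat P}(T)$ induces a nontrivial inner automorphism on some $\hat V\cong Q_8$. It then acts on $N_L(V)\cong\Aut(\hat V)$ as a nontrivial element of $V$, so it normalizes no subgroup of order $3$. Thus it moves a point of $\Omega$.

In types 9 and 10 it suffices to show that $C_{\hat P}(T)=Z(T)$, since $Z(T)$ acts freely on $\Omega$. Lift $T$ to $\mathrm{SU}_3(q)$ or $\SL_3(q)$. In type 9 an automorphism raises all eigenvalues to a power $5^k$, with $0\leq k<2^{n-3}$. Here $T$ has an element with eigenvalues $\zeta,\zeta^{-q},\zeta^{q-1}$, where $\zeta$ has order $2^{n-1}$. In type 10 the power is $\pm5^k$, with $0\leq k<2^{n-2}$. Here $T$ has an element with eigenvalues $\zeta,\zeta,\zeta^{-2}$, where $\zeta$ has order $2^n$. So for an automorphism centralizing $T$ the power is $1$, and the automorphism is inner-diagonal. By Schur's lemma such automorphisms form a cyclic group of order $q+1$ or $q-1$, respectively. Its Sylow $2$-subgroup is $Z(T)$, and the claim follows.

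Thus $\Gamma\cong\hat P$, and $P\to\Gamma\cong\hat P$ is a compatible action. The marked complements of the resulting extension are the preimages of those in $\hat P$. These are the stabilizers in $P$ of the points of $\Omega$, as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:general} and \ref{t:rank2}]
Send $\F$ to $O^2(\F)$ with its marking. This map is well defined by Theorem \ref{t:perfect}, injective by Proposition \ref{p:unique}, and surjective by Propositions \ref{p:lift} and \ref{p:exist}. It is clearly equivariant.

In the situation of Theorem \ref{t:rank2}, $Z(\F)$ contains an involution $z$ by Theorem \ref{t:quoted}(2). The hyperfocal subgroup either contains $z$ or has rank $1$. In both cases $Z(O^2(\F))\neq1$, so only types 1--6 occur.
\end{proof}

\section{Counting fusion systems}\label{s:count}

From now on $P$ has rank at most $2$. By Theorem \ref{t:rank2}, most of our task is to count the orbits of $\Aut(P)$ on normal quaternion subgroups and on pairs of quaternion subgroups.

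\subsection{Normal quaternion subgroups}

Let $T=\gen{a,b}$ be a normal quaternion subgroup of order $2^n$, with $\gen a$ of index $2$ in $T$ and normal in $P$. Put $i=a^{2^{n-3}}$ and $z=i^2$. For $c=b$ or $ab$, put
\[ T_c=\gen{a^2,c},\qquad K_c=C_P(\gen{i,c}). \]
An element that is even on $T$ can be multiplied by an element of $T$ so as to centralize $c$, and then by a power of $c$ so as to centralize $i$. Hence the even elements form the subgroup $P_0=TK_b=TK_{ab}$, of index at most $2$, and $K_c/\gen z\cong P_0/T$. If $n\geq4$ and $P=P_0$, then $T_b$ and $T_{ab}$ are normal quaternion subgroups of $P$. No other proper quaternion subgroup of $T$ is ever normal in $P$.

\begin{lem}\label{l:straight}
Suppose that $T$ is largest and $K_b$ is not dihedral. Then each normal quaternion subgroup $R$ containing $z$ is mapped into $T$ by an automorphism of $P$. If $Z(P)$ contains an involution $w\neq z$, the automorphism may be taken of the form $g\mapsto gw^{\psi(g)}$, with $\psi:P\to\FF_2$ a homomorphism vanishing on $\gen{z,w}$.
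\end{lem}

\begin{proof}
The group $R$ is generated by its elements $x$ of order $4$, and these have $x^2=z$. If some such $x$ is odd on $T$, then $[b,x]=(bx)^2$ generates $\gen a$. So $R=\gen{a,x}$, since $|R|\leq|T|$. As $x$ inverts $bx$, the normal subgroup $TR=\gen{b,x}$ is quaternion and larger than $T$, a contradiction. Hence $R\leq M$, where $M/T=\Omega_1(P_0/T)$.

We may assume that $R\not\leq T$. By Lemma \ref{l:rank}(3), $M=T\gen w$ for some $w\in K_b\setminus T$ with $w^2\in\gen z$; we take the given $w$ if there is one. Either $a^w=a$, or $n\geq4$ and $a^w=az$.

Suppose that $w^2=z$. If $a^w=a$, the only elements of $M\setminus T$ with square $z$ are the central elements $w^{\pm1}$, which forces $R\leq T$. If $a^w=az$, then $iw$ is an involution in $K_{ab}$, and we replace $(b,w)$ by $(ab,iw)$. So we may assume that $w^2=1$.

Now $W=\gen{z,w}=\Omega_1(C_M(i))$ is normal in $P$. It is centralized by $K_b$, because each element of $K_b\setminus\gen z$ has a power in $w\gen z$. The elements of $C_M(i)=\gen{a,w}$ with square $z$ commute with each other. So $R$ contains an element $y\notin C_M(i)$, and hence contains $\gen{[a,y]}=\Phi(T)$. We view $R/\Phi(T)$ as a subspace of $M/\Phi(T)$, which has basis $b,ab,w$. This subspace does not contain $w$.

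\emph{Case 1: $a^w=a$ and $P=P_0$.} Here $w\in Z(P)$, and $R$ lies in the graph of a homomorphism $T\to\gen w$. This extends to $P=TK_b$, trivially on $K_b$, and gives the required automorphism.

\emph{Case 2: $a^w=a$ and $P\neq P_0$.} Taking the commutator of $y$ with an odd element shows that $a\in R$. So $R=\gen{a,bw}$. If $w\in Z(P)$, take $\psi$ with kernel $C_P(i)$. Otherwise $C_P(W)=P_0$, and we apply Lemma \ref{l:twist} to the homomorphism $P_0\to\FF_2$ with kernel $T_bK_b$. The resulting automorphism sends $a$ to $az$ and $b$ to $bwz$, so it maps $T$ onto $R$.

\emph{Case 3: $a^w=az$.} The groups $M\cap K_b=W$ and $M\cap K_{ab}=\gen{iw}$ are not isomorphic, so $P=P_0$. The elements of $M\setminus\Phi(T)$ with square $z$ lie in the cosets of $b$, $bw$, $ab$ and $w$. It follows that $R\leq\gen{bw,ab}=\gen{aw,bw}$. Now $(aw)^2=a^2z$, and $bw$ inverts $aw$. If $k\in K_b$ then $a^k=a^e$ with $e\equiv1\pmod4$, so $(aw)^k=(aw)^e$. Therefore $a\mapsto aw$, $b\mapsto bw$ and the identity on $K_b$ define an automorphism of $P$. Its inverse maps $R$ into $T$.
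\end{proof}

\begin{lem}\label{l:halves}
Suppose that $n\geq4$, $P=P_0$ and $K_b$ is not dihedral. Then $T_b$ and $T_{ab}$ are $\Aut(P)$-conjugate if and only if some isomorphism $K_b\to K_{ab}$ fixes $z$.
\end{lem}

\begin{proof}
The condition is necessary, since each subgroup $Q_8$ of $T_c$ is $T$-conjugate to $\gen{i,c}$. For the converse, note that $P$ is determined by $K_c$, the element $z$, and the action of $K_c$ on $\gen a$. For both values of $c$ this action is given by the same homomorphism $\lambda:P/T\to\Aut(\gen a)$. So it suffices to find an isomorphism $K_b\to K_{ab}$ that fixes $z$ and respects $\lambda$. We may assume that $\lambda$ is nontrivial.

If $P/T$ is cyclic, then the two extensions of $\gen z$ by $P/T$ are both split or both nonsplit. Some isomorphism between them therefore induces the identity on $P/T$.

If $P/T$ is quaternion, regard $\lambda$ as an element of $H^1(P/T,\FF_2)$. Squaring is an isomorphism $H^1(P/T,\FF_2)\to H^2(P/T,\FF_2)$ \cite[Section IV.2]{AM}. Let $K_b$ have class $\alpha^2$. Since $K_{ab}=\{ki^{\lambda(k)}:k\in K_b\}$, its class is $(\alpha+\lambda)^2$. By hypothesis $\alpha$ and $\alpha+\lambda$ are conjugate under $\Aut(P/T)$, which acts on $H^1$ as $C_2$ or $S_3$. So some automorphism interchanges them. It fixes their sum $\lambda$, and lifts to the required isomorphism.
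\end{proof}

\subsection{Dihedral centralizers}

Write $H_{n,m}=Q*D$, with $Q=\gen{a,b}$ as above and $D=\gen{r,s}$. Here $r$ has order $2^{m-1}$ and $s^2=1$. Put $j=r^{2^{m-3}}$. There is a second decomposition $H_{n,m}=Q^\sharp*D^\sharp$, where
\[ Q^\sharp=\gen{r,is}\cong Q_{2^m},\qquad D^\sharp=\gen{a,jb}\cong D_{2^n}. \]
Thus $H_{n,m}\cong H_{m,n}$. If $n=3<m$, then $D$ is generated by the involutions that do not centralize $\Phi(H_{n,m})$, so $D$ and $Q$ are characteristic.

For $\epsilon=0$, or for $\epsilon=1$ and $n,m\geq4$, define the cyclic extension $H^\epsilon_{n,m}=H_{n,m}\gen x$ by
\[ a^x=az^\epsilon,\quad r^x=rz^\epsilon,\quad b^x=a^{-1}b,\quad s^x=r^{-1}s,\quad x^2=ar(ij)^\epsilon. \]
The centralizer of the normal four-subgroup $\gen{z,ij}=\Omega_1(\gen{a,r})$ is $\gen{a,r,bs,x}$. Squaring shows that the cosets of $\gen{a,r}$ containing $bs$, $x$ and $xbs$ have no involutions. So these groups have rank $2$, by Lemma \ref{l:rank}(1).

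\begin{prop}\label{p:dihedral}
If $P$ has a normal quaternion subgroup $T$ with $K_b$ dihedral, then $P$ is one of the groups $H_{n,m}$ or $H_{n,m}^\epsilon$ with $n\leq m$. When $n=m$, each of these groups has an automorphism sending $Q$ to $Q^\sharp$.
\end{prop}

\begin{proof}
By Lemma \ref{l:rank}(3), $K_{ab}$ is dihedral as well. Suppose that $K_b$ does not centralize $T$. Then $|T|\geq16$, and $a^v=az$ for some involution $v\in K_b$. The element $iv\in K_{ab}$ has order $4$, and all elements of order $4$ in $K_{ab}$ map to a single central involution of $P_0/T$. Hence $|K_b|=8$, and an involution $w\in K_b\setminus\gen{z,v}$ centralizes $T$. Thus $P_0=\gen{aw,b}*K_b\cong Q_8*D_{|T|}$, and the last two factors are characteristic. If instead $K_b$ centralizes $T$, then $P_0=T*C_P(T)$.

In either case $P$ has a subgroup $H_{n,m}=Q*D$ of index at most $2$, with $Q$ and $D$ normal in $P$. We now use the notation for this subgroup, with $\gen a\unlhd P$. Suppose that $x\in P\setminus H_{n,m}$. If $x$ is even on $Q$, then $C_P(\gen{i,b})$ is dihedral of order $2^{m+1}\geq16$. By the first paragraph it centralizes $Q$, so $P\cong H_{n,m+1}$. If $x$ is even on $D$, then it is even on $Q^\sharp$, and the same argument applies.

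So let $x$ be odd on both. Multiplying by an element of $H_{n,m}$, we may assume that $x$ centralizes $i$ and $j$, and that $b^x=a^{-1}b$ and $s^x=r^{-1}s$. Then $x^2\in\gen{a,r}$. Hence $a^x=az^\epsilon$ and $r^x=rz^\eta$, where $\epsilon=0$ if $n=3$ and $\eta=0$ if $m=3$. The action of $x^2$ on $b$ and $s$ gives $x^2=ari^\epsilon j^\eta z^\kappa$ for some $\kappa$. Since $x$ fixes this element, $\epsilon=\eta$.

If $\epsilon=0$, then $xbs$ centralizes $ij$ and has square $z^{\kappa+1}$, so $\kappa=0$. If $\epsilon=1$, replacing $(a,b)$ by $(az,ab)$ changes $\kappa$ and preserves the other relations. Thus $P\cong H_{n,m}^\epsilon$. Running the argument with $Q^\sharp*D^\sharp$ gives an isomorphism $H^\epsilon_{m,n}\to H^\epsilon_{n,m}$ carrying the first quaternion factor onto $Q^\sharp$. The remaining assertions follow.
\end{proof}

\begin{prop}\label{p:Hcount}
Consider in turn the cases $n=m=3$, $n=m>3$, $3=n<m$ and $3<n<m$. The number of orbits of $\Aut(P)$ on normal quaternion subgroups is $1,2,4,4$ for $P=H_{n,m}$, and $1,1,3,2$ for $P=H_{n,m}^\epsilon$.
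\end{prop}

\begin{proof}
Let $R$ be normal and quaternion, and write $H=H_{n,m}$. Then $R$ cannot contain both $i$ and $j$. If $R$ contained some $y\notin H$, it would contain $\gen{[b,y],[s,y]}=\gen{a,r}$. So $R\leq H$. The elements of $H$ with square $z$ are $j^{\pm1}$ and the products $uv$, where $u\in Q$ has order $4$, $v\in D$ and $v^2=1$. Suppose that $uv\in R$. Then $a^2\in R$ if $u\notin\gen a$, and $r^2\in R$ if $v\notin\gen r$.

If $n,m\geq4$, it follows that $R$ lies in $Q$ or in $Q^\sharp$. For $P=H$ we obtain $Q$, $Q^\sharp$ and two maximal subgroups of each. The two maximal subgroups are interchanged by an automorphism of the central factor containing them. For $P=H_{n,m}^\epsilon$ only $Q$ and $Q^\sharp$ are normal. Every automorphism of $P$ permutes $\{Q,Q^\sharp\}$, and these can be interchanged exactly when $n=m$.

If $3=n<m$ and $R\neq Q$, then $j\in\gen{r^2}\leq R$, so $R\cap Q=\gen z$. Hence $R$ is one of
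\[ \gen{r^2,us},\qquad\gen{r^2,urs},\qquad\gen{us,u'rs}, \]
where $u,u'\in Q$ have order $4$. All of these are quaternion and normal in $H$. Under $\Aut(H)=\Aut(Q)\times\Aut(D)$ the first two kinds form one orbit. The third kind forms two, according to whether $\gen u=\gen{u'}$. With $Q$ this makes four orbits. The subgroups invariant under $x$ are $Q$, $\gen{as,ars}$, $\gen{bs,abrs}$ and $\gen{abs,brs}$. They generate $H$, which is therefore characteristic in $H^0_{3,m}$. The automorphism that sends $b$ to $ab$ and fixes $a,r,s,x$ interchanges the last two. So there are three orbits.

If $n=m=3$ then $H=X$, and $\Out(X)$ is transitive on the subgroups $Q_8$. The element $x$ acts on the five singular vectors as a double transposition. It therefore normalizes only $Q$ and $Q^\sharp$, which lie in one orbit.
\end{proof}

A double transposition normalizes a subgroup of order $5$ in $S_5$. So $H^0_{3,3}\cong X.2$, by Proposition \ref{p:five}.

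\subsection{Quaternion pairs}

A \emph{quaternion pair} of $P$ is a $P$-invariant set $\{T_1,T_2\}$ of commuting quaternion subgroups with $T_1\cap T_2=1$. Given one, write $T=T_1\times T_2$, $Z(T_k)=\gen{z_k}$, $W=\gen{z_1,z_2}$ and $P_1=C_P(W)$. Let $J_n^+$ be the subgroup of index $2$ in $J_{n+1}$ generated by $J_n$ and $(y,y)$, where $y\in Q_{2^{n+1}}\setminus Q_{2^n}$.

\begin{lem}\label{l:pairs}
Let $\{T_1,T_2\}$ be a quaternion pair of $P$, with $|T_1|=2^n$.
\begin{enumerate}
\item The action on $T/\Phi(T)$ embeds $P/T$ in $C_2\wr C_2$.
\item The only normal four-subgroup of $P$ is $W$. Every normal quaternion subgroup of $P_1$ contains $z_1$ or $z_2$. If $P\neq P_1$, then $P$ has no normal quaternion subgroup.
\item Let $t\in P\setminus P_1$ with $t^2\in T$. Then $T\gen t\cong J_n$. If $P/T$ is a four-group, there is an isomorphism $P\to J_n^+$ taking $T\gen t$ to $J_n$. In both cases $T_1$ and $T_2$ map to the standard factors.
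\end{enumerate}
\end{lem}

\begin{proof}
(1) An element that is even on $T_1$ and on $T_2$ can be multiplied by an element of $T$ so as to centralize a subgroup $Q_8\times Q_8$ of $T$. Now apply Lemma \ref{l:rank}(2).

(2) Suppose that a normal subgroup contains some $x\notin P_1$. Then it contains $[T_1,x]$ and $[[T_1,x],T_1]$, so it properly contains $W$. Hence normal four-subgroups and normal quaternion subgroups lie in $P_1$, whose involutions lie in $W$. A normal quaternion subgroup of $P_1$ containing $z_1z_2$ would meet $T_1$ and $T_2$ trivially. It would then centralize $T$, against Lemma \ref{l:rank}(2). If $P\neq P_1$, then neither $z_1$ nor $z_2$ is central in $P$.

(3) Write $t^2=u_1u_2$ with $u_k\in T_k$. Then $u_1^t=u_2$, so $tu_1^{-1}$ is an involution. We may thus assume that $t^2=1$, and $T\gen t\cong J_n$. Let $P/T$ be a four-group. By (1) and symmetry, the elements of $P_1\setminus T$ are odd on both factors. So $R=P_1/T_2$ has $|R:R'|=4$, and is quaternion or semidihedral \cite[Theorem 5.4.5]{Gor}. The map $g\mapsto(gT_2,g^tT_2)$ extends to an embedding of $P$ in $R\wr C_2$, whose image contains $(y,y)$ for all $y\in R$. As $P_1$ has only three involutions, $R$ is quaternion.
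\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
The values for the five families excluded in Theorem \ref{t:rank2} are in \cite[Theorem 5.3]{CG}. For any other $P$, the number $\nu(P)-1$ counts the orbits of $\Aut(P)$ on invariant systems of types 1--6.

We describe these systems using Proposition \ref{p:lift}. Those of type 1 correspond to normal quaternion subgroups, and those of type 2 to quaternion pairs. One of type 3 is a quaternion pair $\{R_1,R_2\}$ with $R_k\cong Q_8$, together with a $P$-invariant choice of one of the two diagonal subgroups $C_3$ of $\Out(R_1)\times\Out(R_2)$. An element that is odd on just one $R_k$ interchanges the two diagonals. A system of type 4 or 5 is determined by its type, its underlying group and its pair.

\emph{Step 1: type 6 occurs.} By Proposition \ref{p:five}, $P$ is $Y$, $Y.2$ or $Y.4$, with $Y=X$ or $\Suz$. There is one orbit of type 6, and there is no quaternion pair. The groups $X=H_{3,3}$ and $X.2\cong H_{3,3}^0$ have $\nu(P)=3$, by Proposition \ref{p:Hcount}. The groups $X.4$, $\Suz.2$ and $\Suz.4$ have no normal quaternion subgroup, because a $4$-cycle fixes no two-element set of singular vectors and $\Suz$ contains no $Q_8$. For them $\nu(P)=2$. From now on we assume that type 6 does not occur.

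\emph{Step 2: there is a quaternion pair, and $P=P_1$.} Types 4 and 5 do not occur, as $P$ has only three involutions. Choose $T_1$ and $T_2$ largest. The trivial system and those of types 1 and 2 correspond to couples $(R_1,R_2)$, where $R_k$ is trivial or is a normal quaternion subgroup containing $z_k$. Apply Lemma \ref{l:straight} to $R_1$ with $w=z_2$, and then to $R_2$ with $w=z_1$. Each of these automorphisms preserves the other member of the couple. So every orbit contains a couple with $R_k\leq T_k$.

If $1\neq R_1<T_1$, then $T_1$ is odd on $R_1$ and even on $R_2$. Hence type 3 occurs exactly when $T\cong Q_8\times Q_8$ and no element is odd on just one factor. There is then a single orbit of type 3. This is clear if $P=T$. Otherwise $|P|=2^7$ and $P$ has index $2$ in $P/T_2\times P/T_1$, where conjugation interchanges the diagonals.

If $P=T$, there are two classes of choices for $R_k$ when $|T_k|=8$, and three otherwise. The factors can be interchanged exactly when they have equal orders. This gives $4,6,6,9$, as in Table \ref{tab:nu}. If $P$ is odd on both factors, then $R_k\in\{1,T_k\}$. An automorphism interchanging $z_1$ and $z_2$ can be adjusted by Lemma \ref{l:straight} to interchange $T_1$ and $T_2$, and (2b) follows.

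Suppose that $P$ is odd on $T_1$ and even on $T_2$. Then $|P:T|=2$, and by Lemma \ref{l:straight} every automorphism fixes $z_1$ and $z_2$. If $|T_2|=8$, there are four couples, all inequivalent. If $|T_2|>8$, there are eight. When $P=T_2C_P(T_2)$, an automorphism of the central factor $T_2$ reduces these to six.

Otherwise write $T_2=\gen{a,b}$. Then $K_b=\gen{T_1,z_2,x}$ with $a^x=az_2$, and $K_{ab}=\gen{T_1,z_2,ix}$. The group $K_b/\gen{z_2}$ is quaternion, so we can choose $x$ with $x^2\in\{z_1,z_1z_2\}$. Interchanging $b$ and $ab$ if necessary, we have $x^2=z_1$. Now $z_1z_2=(ix)^2$ is a square in $K_{ab}$, but not in $K_b=T_1\gen x\times\gen{z_2}$. So the two quaternion maximal subgroups of $T_2$ lie in different orbits, and $\nu(P)=8$. This proves (2a).

\emph{Step 3: there is a quaternion pair, and $P\neq P_1$.} By Lemma \ref{l:pairs}(2), type 1 does not occur. Every pair has the form $\{R,R^t\}$, where $t\notin P_1$ and $z_1\in R\unlhd P_1$. Choose $T_1$ largest in $P_1$. By Lemma \ref{l:straight}, some automorphism $g\mapsto gz_2^{\psi(g)}$ of $P_1$ maps $R$ into $T_1$. So does $g\mapsto gz_2^{\psi(g)}z_1^{\psi(g^t)}$, which extends to $P$ by Lemma \ref{l:twist}. Thus there is one orbit of type 2, unless $P_1$ is even on $T_1$ and $|T_1|>8$. In that case $P\cong J_n$ with $n>3$. A diagonal automorphism then interchanges the two pairs of maximal subgroups, so there are two orbits.

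Consider a system of type 4 or 5, on $R_1R_2\gen t$ say. The image of $t$ is central in $P/R_1R_2$. By Lemma \ref{l:pairs}, $P$ is $J_n$ or $J_n^+$, with the system in standard position. So each of $J_n$ and $J_n^+$ has one orbit of type 4, and one of type 5 if $n=3$.

For type 3, no element of $P_1$ is odd on just one $R_k$. Also $P/R_1R_2$ is not cyclic of order $4$, since it would then be irreducible on $C_3\times C_3$. So $P$ is $J_3$ or $J_3^+$ with its standard pair, and both diagonals are invariant. For $J_3$ they are inequivalent, as one is centralized and the other is inverted. For $J_3^+$ they are interchanged by conjugation in $J_4$. Adding up gives the values for $J_n$ and $J_n^+$, and proves (3).

\emph{Step 4: there is no quaternion pair.} Only type 1 can occur, and all normal quaternion subgroups have the same center. If there are none, we obtain (5). The groups $H_{n,m}$ and $H_{n,m}^\epsilon$ have cyclic center and a normal quaternion subgroup. By Lemma \ref{l:pairs}(2) they have no quaternion pair. So those not met in Step 1 belong here, and Proposition \ref{p:Hcount} gives their values. For every other $P$, Proposition \ref{p:dihedral} allows us to apply Lemmas \ref{l:straight} and \ref{l:halves}, and these prove (4).

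Finally, cyclic groups have $\nu(P)=1$, and Table \ref{tab:nu} shows that $2,3,4,5,6$ and $9$ occur. Let $Q_{16}$ act on $T_2=Q_{16}$ through the automorphism $a\mapsto a^5$, $b\mapsto b$, with kernel $T_1\cong Q_8$. The semidirect product $P$ has three involutions. We have $C_P(T_1)=T_2\gen{z_1}$ and $C_P(T_2)=T_1\gen{z_2}$, so $T_1$ and $T_2$ are largest. By Step 2, $\nu(P)=8$.
\end{proof}

\end{document}
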